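\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\sc{Theorem}}[section]
\newtheorem{prop}[thm]{\sc{Proposition}}
\newtheorem{lem}[thm]{\sc{Lemma}}
\newtheorem{dfn}[thm]{\sc{Definition}}
\newtheorem{sublem}[thm]{\sc{Sublemma}}
\newtheorem{coroll}[thm]{\sc{Corollary}}
\newtheorem{question}[thm]{\sc{Question}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\del}{\backslash}

\title{Thin sums matroids with thin sums duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Afzali and Bowler showed that the class of tame thin sums matroids over a field is closed under duality and under taking minors. We prove the converse for duality: if a matroid and its dual are both thin sums matroids, even over different fields, then it is tame. We also show that a matroid all of whose minors are thin sums matroids over a finite field is tame, and that this fails over every infinite field. Finally, we give a wild matroid which is a thin sums matroid over every field, but has a contraction which is a thin sums matroid over no field. This answers a question of Afzali and Bowler and a question of Bowler and Carmesin.
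\end{abstract}

\section{Introduction}

A linear dependence involves only finitely many vectors, so the usual notion of representability cannot account for infinite circuits. Bruhn and Diestel \cite{BD} proposed a remedy. The elements of the ground set are represented by functions from some set to a field $k$, and a dependence may involve infinitely many of these functions, as long as only finitely many of them contribute at any one point. When the resulting system of independent sets is a matroid in the sense of \cite{axioms}, it is called a {\em thin sums matroid} over $k$.

Representability of finite matroids survives both duality and the taking of minors. Afzali and Bowler \cite{AB} asked how much of this remains true for thin sums matroids, and obtained a positive answer under an extra hypothesis. A matroid is {\em tame} if each of its circuits has finite intersection with each of its cocircuits, and {\em wild} otherwise.

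\begin{thm}[Afzali and Bowler \cite{AB}]\label{AB}
If $M$ is a tame thin sums matroid over $k$, then so are $M^*$ and all minors of $M$.
\end{thm}

Some hypothesis is needed for duality: Bowler and Carmesin \cite{wild} found a wild thin sums matroid over $\mathbb Q$ whose dual is not a thin sums matroid. Their proof is a calculation in that particular example, and it leaves open the possibility that many other wild thin sums matroids behave well. Our main result is that none of them does.

\begin{thm}\label{main}
For a thin sums matroid $M$ over a field $k$, the following are equivalent:
\begin{enumerate}
\item $M$ is tame.
\item $M^*$ is a thin sums matroid over $k$.
\item $M^*$ is a thin sums matroid over some field.
\end{enumerate}
\end{thm}

There is no restriction here on the fields or on the size of the ground set. The new implication is the one from (3) to (1).

For minors, it seems not to have been known whether Theorem \ref{AB} needs any hypothesis at all. Nor was it known whether the hypothesis is automatic over $\mathbb F_2$, where the tame thin sums matroids are exactly the tame matroids with no $U_{2,4}$ minor \cite{excl}.

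\begin{question}[\cite{AB}]\label{qminor}
Must a minor of a thin sums matroid over $k$ be a thin sums matroid over $k$?
\end{question}

\begin{question}[\cite{excl}]\label{qbinary}
Must a thin sums matroid over $\mathbb F_2$ be tame?
\end{question}

We answer both questions negatively with a single example. It is a series extension of one of the wild matroids of Bowler, Carmesin and Postle \cite{BCP}.

\begin{thm}\label{example}
There is a countable wild matroid which is a thin sums matroid over every field, and which has a contraction that is not a thin sums matroid over any field.
\end{thm}

One may then hope that minors detect tameness, just as duals do. This turns out to depend on the field.

\begin{thm}\label{minors}
Let $k$ be a field. If $k$ is finite, then every matroid all of whose minors are thin sums matroids over $k$ is tame. If $k$ is infinite, then there is a wild matroid all of whose minors are thin sums matroids over $k$.
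\end{thm}

In Section \ref{pre} we fix our terminology and isolate the property of thin sums matroids on which the proof of Theorem \ref{main} rests. In Section \ref{link} we show that, if $M$ and $M^*$ are thin sums matroids, a cocircuit which meets all circuits finitely cannot be infinitely linked to a circuit. We use this in Section \ref{duality} to prove Theorem \ref{main}. Section \ref{minorsec} contains the proofs of Theorems \ref{example} and \ref{minors}, and in Section \ref{summary} we summarise the resulting picture.

\section{Preliminaries}\label{pre}

Our matroid terminology follows \cite{axioms}. The ground set is $E$ or $E(M)$, and the closure operators of $M$ and $M^*$ are $\cl$ and $\cl^*$. Ranks are natural numbers or $\infty$, and the {\em corank} of a set is its rank in the dual. When we speak of the rank of $S$ in a minor $N$, or say that $S$ is spanning in $N$, we mean $S\cap E(N)$. `Almost all' means `all but finitely many'. We write $k^{(X)}$ for the space of finitely supported functions from $X$ to $k$. Two functions $c,d$ from $X$ to $k$ are {\em orthogonal} if their supports have finite intersection and $\sum_x c(x)d(x)=0$.

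A {\em scrawl} is a union of circuits, and a {\em coscrawl} is a union of cocircuits. We shall use the following standard facts and their duals, usually without comment (see \cite{AB,excl,axioms,BW}).

\begin{itemize}
\item[(M1)] A set is a scrawl iff it meets no cocircuit in exactly one element.
\item[(M2)] If $x,y$ are distinct elements of a circuit $o$, then $o\cap b=\{x,y\}$ for some cocircuit $b$.
\item[(M3)] The scrawls of $M/P\del Q$ are the sets $w\setminus P$, where $w$ is a scrawl of $M$ avoiding $Q$. For a circuit of $M/P\del Q$ we may take $w$ to be a circuit.
\item[(M4)] We have $e\notin\cl(X)$ iff some cocircuit contains $e$ and avoids $X$.
\item[(M5)] Being equal or lying in a common circuit is an equivalence relation, which is the same for $M$ and $M^*$. Its classes are the {\em components} of $M$. In particular, if a scrawl and a coscrawl meet in exactly two elements then these lie in one component.
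\item[(M6)] If $B,B'$ are bases and $B\setminus B'$ is infinite, then so is $B'\setminus B$.
\item[(M7)] The finite cocircuits of $M$ are the cocircuits of a matroid on $E$, which we denote by $\overline M$.
\end{itemize}

Given a map $E\xrightarrow{f}k^A$, the {\em rows} of $f$ are the functions $x\mapsto f(x)(a)$ with $a\in A$. A {\em thin dependence} of $f$ is a function from $E$ to $k$ which is orthogonal to every row. The sets which include the support of no nonzero thin dependence form a set system $M_{ts}(f)$. If this is a matroid, it is a {\em thin sums matroid} over $k$. Restrictions of thin sums matroids over $k$ are clearly thin sums matroids over $k$. Besides Theorem \ref{AB}, we need three results from \cite{AB}.

\begin{itemize}
\item[(T1)] If $M_{ts}(f)$ is a matroid, then the support of each thin dependence of $f$ is a scrawl.
\item[(T2)] If every row of $f$ has finite support, then $M_{ts}(f)$ is a matroid whose cocircuits are all finite.
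\item[(T3)] The matroid $M(\phi)$ given by linear independence in a family $\phi$ of vectors over $k$ is a thin sums matroid over $k$.
\end{itemize}

Since contraction will turn out not to preserve the class of thin sums matroids, we also need a weaker notion, modelled on Tutte's chain groups.

\begin{dfn}
A {\em chain space} for $M$ over $k$ is a subspace $V$ of $k^E$, whose elements we call {\em chains}, such that the support of every chain is a scrawl and every circuit is the support of a chain.
\end{dfn}

By (T1), the thin dependences of a thin sums matroid form a chain space. By (M3), a chain space for $M$ gives one for $M/P\del Q$: take the chains which vanish on $Q$ and restrict them to $E\setminus(P\cup Q)$. The next lemma is a version of the construction used in \cite{AB} to prove Theorem \ref{AB}.

\begin{lem}\label{paint}
Given a chain space for $M$ and a cocircuit $b$, there is a function $d_b$ with support $b$ which is orthogonal to every chain whose support meets $b$ finitely.
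\end{lem}
\begin{proof}
The restrictions of these chains to $b$ form a subspace of $k^{(b)}$. It contains no unit vector, but by the dual of (M2) every 2-element subset of $b$ is the support of one of its members. So it is the kernel of a linear functional which is nonzero on every unit vector.
\end{proof}

We call an individual cocircuit {\em tame} if it meets every circuit finitely, and we define {\em tame} circuits dually. Even a wild thin sums matroid has many tame cocircuits.

\begin{lem}\label{dich}
Let $M$ be a thin sums matroid, and let $e\notin\cl(X)$. Then either some infinite subset of $X$ meets every circuit finitely, or some tame cocircuit contains $e$ and avoids $X$.
\end{lem}
\begin{proof}
Let $M=M_{ts}(f)$. The support of a linear combination of rows meets each circuit finitely and never just once, so it is a union of tame cocircuits. If the first alternative fails, the restrictions of the rows to $X+e$ therefore lie in $k^{(X+e)}$. If their span contains the unit vector at $e$, we get the second alternative. Otherwise some linear functional on $k^{(X+e)}$ vanishes on all of them but not on that unit vector. This is a thin dependence whose support contains $e$ and lies in $X+e$, contradicting (T1).
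\end{proof}

\begin{coroll}\label{tamecoc}
Let $M$ be a thin sums matroid, and let $P$ be a set almost all of whose elements lie in some finite union of circuits.
\begin{enumerate}
\item If $e\notin\cl(P)$, then some tame cocircuit contains $e$ and avoids $P$.
\item If $x,y$ are distinct elements of a circuit $C$ of $M/P$, then there is a tame cocircuit $D$ of $M$ with $D\cap(C\cup P)=\{x,y\}$.
\end{enumerate}
\end{coroll}
\begin{proof}
For (1), the first alternative of Lemma \ref{dich} is impossible. For (2), apply (1) to $x$ and $(P\cup C)-x-y$. The resulting cocircuit is a cocircuit of $M/P$, so it must contain $y$.
\end{proof}

Our last preliminary concerns ultrafilters. Since the complement of a circuit is closed in the dual,
\begin{equation}\label{drop}
\text{if a circuit $C$ meets a set $J$ of finite corank, then $J\setminus C$ has smaller corank than $J$.}
\end{equation}

\begin{lem}\label{ultra}
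Let $N$ be a matroid and let $\Ucal$ be a nonprincipal ultrafilter containing the component of an element $e$. Suppose that there is a scrawl $w$ with a subset which lies in $\Ucal$ and has finite corank in $N|w$. Then some circuit in $\Ucal$ contains $e$.
\end{lem}
\begin{proof}
Among the subsets of $w$ in $\Ucal$, choose $J$ of least corank in $N|w$. Let $C\subseteq w$ be a circuit meeting $J$. By \eqref{drop} we have $J\setminus C\notin\Ucal$, so $C\in\Ucal$.

Suppose that $e\notin C$. As $C$ meets the component of $e$, there is a circuit $C_1$ containing $e$ and meeting $C$. Let $C_2$ be a circuit of $N/C$ with $e\in C_2\subseteq C_1\setminus C$. Then $C_2$ is independent in $N$, so a circuit of $N$ lying between $C_2$ and $C_2\cup C$ meets $C$. Thus $N|(C\cup C_2)$ is connected, and it has corank 2. In this restriction, choose a set in $\Ucal$ of least corank, and a circuit through $e$ meeting that set. As before, this circuit lies in $\Ucal$.
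\end{proof}

\section{Tame cocircuits are not linked to circuits}\label{link}

The Bean graph, which is the obstruction in Higgs's theorem on algebraic cycles \cite{Higgs}, has a vertex sending infinitely many edges to a double ray. In this section we rule out a similar configuration in matroids.

\begin{dfn}
Sets $S$ and $S'$ are {\em linked} in $M$ if there are bases $B$ and $B'$ such that $B\setminus B'$ is an infinite subset of $S$ and $B'\setminus B$ is an infinite subset of $S'$.
\end{dfn}

This relation is symmetric, is the same in $M$ and $M^*$, and is preserved when we enlarge the sets. Sets which are linked in a minor of $M$ are linked in $M$, since any minor arises by contracting an independent set and deleting a coindependent one.

\begin{lem}\label{linked}\
\begin{enumerate}
\item If $S\cap S'$ is finite, and in some minor $S'$ is spanning and $S$ has infinite rank, then $S$ and $S'$ are linked.
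\item If $S_1\cup S_2$ is linked to $S'$, then so is one of $S_1$ and $S_2$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), work in that minor. Extend an infinite independent subset of $S\setminus S'$ to a base $B$ using elements of $S'$, and extend $B\cap S'$ to a base $B'\subseteq S'$. These bases are as required, by (M6). For (2), take witnessing bases $B$ and $B'$ and choose $j$ with $S_j\cap(B\setminus B')$ infinite. Apply (1) to this set and $B'\setminus B$ in $M/(B\cap B')$.
\end{proof}

We begin by simplifying a hypothetical link between a tame cocircuit and a circuit.

\begin{lem}\label{reduce}
Suppose that a tame cocircuit $b$ of $M$ is linked to a circuit. Then there is a contraction $N$ of $M$, with an infinite circuit $o$ and a countable base $R\subseteq b$, such that $b$ is a tame cocircuit of $N$, the circuit $o$ spans $E(N)\setminus b$, and every circuit included in $o\cup R$ is finite or contains almost all of $o$.
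\end{lem}
\begin{proof}
Take a circuit $o_1$ and bases $B_1,B_2$ such that $S=B_1\setminus B_2$ is an infinite subset of $b$ and $B_2\setminus B_1\subseteq o_1$. Let $Z_0$ be a maximal subset of $B_1\setminus(o_1\cup b)$ which is independent in $M/o_1$. Then $Z_0\cup((B_1\cap b)\setminus S)\cup o_1$ spans $B_2$. So we can extend the independent set $Z_0\cup(B_1\cap b)$ to a base $B_3$ using elements of $o_1$, and $(B_3\setminus S)\cup o_1$ is spanning. As $S\setminus o_1$ is infinite, (M6) shows that $o_1\setminus B_3$ is infinite. Choose a countably infinite $J\subseteq o_1\setminus(B_3\cup b)$.

Extend $Z_0$ to a maximal subset $Z_1$ of $E\setminus(o_1\cup b)$ which is independent in $M/o_1$. Obtain $N_1$ from $M$ by contracting $Z_1$ and $o_1\setminus(J\cup b)$. In $N_1$ the set $o_2=J\cup(o_1\cap b)$ is a countable circuit spanning $E(N_1)\setminus b$, and $b$ is a tame cocircuit. Since $B_3\setminus b$ has been contracted, $N_1$ has a base $R_1\subseteq b$. All fundamental circuits with respect to $R_1$ are finite, and $N_1$ has a countable spanning set, so $R_1$ is countable.

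Write $R_1$ as an increasing union of finite sets $F_1,F_2,\dots$. Each matroid $N_1|(o_2\cup F_n)$ has finite corank. Put $J_0=J$, and among the infinite subsets of $J_{n-1}$ let $J_n$ have least corank in $N_1|(o_2\cup F_n)$. By \eqref{drop}, each circuit included in $o_2\cup F_n$ avoids $J_n$ or contains almost all of it. Choose an infinite $J_\infty\subseteq J$ such that every $J_\infty\setminus J_n$ is finite. Each circuit included in $o_2\cup R_1$ lies in some $o_2\cup F_n$, so it contains finitely many or almost all elements of $J_\infty$. Now put $N=N_1/(J\setminus J_\infty)$ and $o=J_\infty\cup(o_1\cap b)$, and let $R\subseteq R_1$ be a base of $N$.
\end{proof}

\begin{thm}\label{nolink}
Let $M$ have a chain space over $k$. Suppose that $k$ is finite, or that $M^*$ is a thin sums matroid over some field. Then no tame cocircuit of $M$ is linked to a circuit.
\end{thm}
\begin{proof}
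Suppose otherwise, and take $N$, $b$, $o$ and $R$ as in Lemma \ref{reduce}. Then $N$ has a chain space over $k$, and if $M^*$ is a thin sums matroid then so is its restriction $N^*$. We work in $N$ from now on.

Let $U$ be the quotient of $k^{(E(N))}$ by the space of finitely supported chains. We regard each element of $N$ as a vector in $U$, namely the image of its unit vector. A set is linearly independent in $U$ iff it includes no finite circuit. So $o$ is linearly independent, and $R$ is a basis of $U$ because its fundamental circuits are finite. In particular $R$ is infinite. For each cocircuit $b'$, the function $d_{b'}$ of Lemma \ref{paint} defines a linear functional on $U$.

Extend $o$ to a basis $o\cup R'$ of $U$, with $R'\subseteq R\setminus o$. We claim that $R'$ is finite. If not, take a base $B$ of $N$ with $R'\subseteq B\subseteq o\cup R'$. Since $o+r$ is spanning for any $r\in R'$, (M6) shows that $o\setminus B$ is infinite. The fundamental circuit of an element of $o\setminus B$ thus misses infinitely many elements of $o$, so it is finite. This contradicts the linear independence of $o\cup R'$.

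Let $G=o\cup R$. Let $\Delta$ be the space of linear functionals on $U$ which vanish on almost all of $o$, and let $\Delta_0$ be the subspace of those which vanish on almost all of $G$. For a functional $\delta$, let $z(\delta)$ be the set of its zeros in $G$. Call $\delta$ {\em extreme} if it is nonzero and its kernel is the linear span of $z(\delta)$.

\begin{sublem}\label{real}
Let $\delta$ be a functional with infinitely many zeros in $R$. If $\delta$ is extreme, then it is a multiple of some $d_{b'}$. If $\delta\in\Delta$, then it is a linear combination of functionals $d_{b'}$ which lie in $\Delta$.
\end{sublem}
\begin{proof}
If $\delta$ is extreme, choose a basis $L$ of its kernel with $z(\delta)\cap R\subseteq L\subseteq z(\delta)$, and choose $x\in G\setminus z(\delta)$. Since $L\setminus o$ is infinite and the span of $o$ has finite codimension, $o\setminus L$ is infinite. So $L+x$ includes no circuit, finite or infinite, and is a base of $N$. If $b'$ is the fundamental cocircuit of $x$, then $d_{b'}$ vanishes on $L$ and so is proportional to $\delta$.

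If $\delta\in\Delta$, then a maximal linearly independent subset of $z(\delta)$ extends to a basis of $U$ by adding finitely many elements of $G$. The coordinate functionals of the added elements are extreme and vanish on $z(\delta)$, and $\delta$ is a linear combination of them.
\end{proof}

For $p\in o$, let $\delta_p\in\Delta$ be the coordinate functional of $p$ with respect to $o\cup R'$. Let $v$ be a chain with support $o$. Each $d_{b'}$ in $\Delta$ is orthogonal to $v$, but $\delta_p$ is not. So by Sublemma \ref{real} we have $\delta_p\notin\Delta_0$. Fix $e\in o$.

The functional $d_b$ lies in $\Delta$ and has no zeros in $R$. If $k$ is finite, then $\delta_e-\alpha d_b$ has infinitely many zeros in $R$ for some $\alpha\in k$. By Sublemma \ref{real} this makes $\delta_e$ orthogonal to $v$, a contradiction. So we may assume that $N^*$ is a thin sums matroid.

\begin{sublem}\label{tau}
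There are vectors $\tau_0,\tau_1,\dots\in U$ such that $\delta_e$ vanishes on none of them, but each $d_{b'}$ vanishes on almost all of them.
\end{sublem}
\begin{proof}
Let $X$ be the set of elements of $E(N)-e$ on which $\delta_e$ is nonzero. The circuit $o$ contains $e$ and avoids $X$, so we can apply Lemma \ref{dich} to $N^*$. If an infinite subset of $X$ meets every cocircuit finitely, let the $\tau_n$ be distinct elements of it. Otherwise there is a tame circuit $C$ containing $e$ and avoiding $X$. As $\delta_e$ is nonzero on exactly one element of $C$, this circuit is infinite. So it is linearly independent, and hence countable. Enumerate it as $x_0=e,x_1,\dots$, take a chain $u$ with support $C$, and put $\tau_n=\sum_{j\leq n}u(x_j)x_j$. Then $\delta_e(\tau_n)=u(e)\neq0$. Each $d_{b'}$ is orthogonal to $u$, so it vanishes on almost all $\tau_n$.
\end{proof}

Let $\Delta_1$ be the subspace of $\Delta$ consisting of the functionals which vanish on almost all $\tau_n$. By Sublemma \ref{real},
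\begin{equation}\label{fewzeros}
\text{each element of $\Delta\setminus\Delta_1$ has only finitely many zeros in $R$.}
\end{equation}
In particular $\Delta_0\subseteq\Delta_1$. Also $d_b\in\Delta_1\setminus\Delta_0$ and $\delta_e\notin\Delta_1$.

For a finite $K\subseteq G$, let $\Delta(K)$ be the space of elements of $\Delta$ vanishing on $K+e$. Say that $\delta\in\Delta$ is {\em pinned} by $K$ if $\Delta(K)\subseteq k\delta+\Delta_0$. Each $\Delta(K)$ contains almost all the $\delta_p$, so is not included in $\Delta_0$. Applying this to $K\cup K'$, we see that a functional pinned by $K$ and a functional pinned by $K'$ are always linearly dependent modulo $\Delta_0$.

Call a pair $(K,\delta)$ {\em good} if $K\subseteq G$ is finite, and $\delta\in\Delta\setminus\Delta_1$ is extreme, vanishes on $K$, has $\delta(e)=1$ and is not pinned by $K$. The pair $(\emptyset,\delta_e)$ is good. Indeed, otherwise $d_b-d_b(e)\delta_e$ would lie in $k\delta_e+\Delta_0$, and hence so would $d_b$. This is impossible, as $d_b\in\Delta_1\setminus\Delta_0$ and $\delta_e\notin\Delta_1$.

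\begin{sublem}\label{step}
For any good pair $(K,\delta)$ and any $n$, there is a good pair $(K',\delta')$ such that $K'$ includes $K$ and meets $R\setminus K$, and such that $\tau_m-\lambda e$ lies in the linear span of $K'$ for some $m>n$ and some $\lambda\neq0$.
\end{sublem}
\begin{proof}
Choose a basis $L\subseteq z(\delta)$ of the kernel of $\delta$ which includes a maximal linearly independent subset $K_0$ of $K$ and almost all of $o$. The basis $L+e$ of $U$ differs finitely from $o$. So its coordinate functionals span $\Delta$, and those of the elements of $L\setminus K_0$ span $\Delta(K)$. One of the latter, say the coordinate functional $\eta$ of $x$, lies outside $k\delta+\Delta_0$. Thus $\delta$ and $\eta$ are linearly independent modulo $\Delta_0$.

For $r\in R$ with $\eta(r)\neq0$, put
$$\delta^r=\delta-\frac{\delta(r)}{\eta(r)}\,\eta\,.$$
This functional vanishes on the linearly independent set $L-x+r$, so it is extreme. It vanishes on $K+r$ and has value 1 at $e$. Note that $r\notin K$.

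We claim that there are infinitely many such $r$ with $\delta^r\notin\Delta_1$. If no functional $\delta-\alpha\eta$ lies in $\Delta_1$, this follows from $\eta\notin\Delta_0$. If $\delta-\alpha\eta\in\Delta_1$, then $\eta\notin\Delta_1$ and $\alpha$ is unique. In this case $\eta$ is nonzero on almost all of $R$ by \eqref{fewzeros}, and $\delta-\alpha\eta$ is nonzero on infinitely many elements of $R$. Any $r$ at which both are nonzero will do.

By \eqref{fewzeros}, these $r$ give infinitely many different functionals $\delta^r$. Any two of them are linearly independent modulo $\Delta_0$, so one of them, say $\delta'=\delta^r$, is not pinned by any finite set. Choose $m>n$ with $\lambda=\delta'(\tau_m)\neq0$. As $\delta'$ is extreme, $\tau_m-\lambda e$ is a linear combination of finitely many elements of $z(\delta')$. Add these elements and $r$ to $K$ to obtain $K'$.
\end{proof}

Apply Sublemma \ref{step} repeatedly, starting from $(\emptyset,\delta_e)$, and let $K_\infty$ be the union of the finite sets obtained. Then $e$ is not in the linear span of $K_\infty$. Extend $e$ and a maximal linearly independent subset of $K_\infty$ to a basis of $U$ within $G$, and let $\delta$ be the coordinate functional of $e$. It is extreme, it has infinitely many zeros in $R$, and it is nonzero on infinitely many $\tau_m$. This contradicts Sublemmas \ref{real} and \ref{tau}.
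\end{proof}

\section{Tameness and duality}\label{duality}

In this section we prove Theorem \ref{main}. By Theorem \ref{AB}, only the implication from (3) to (1) is needed. So suppose throughout the section that $M$ and $M^*$ are both thin sums matroids, and that a circuit $o$ and a cocircuit $b$ have infinite intersection $I$. Fix $e\in I$ and a nonprincipal ultrafilter $\Ucal$ on $E$ containing $I$. We call the members of $\Ucal$ {\em large}.

We shall find an infinite set $T$ meeting every circuit finitely, and dually an infinite set $T'$ meeting every cocircuit finitely. Then we shall build disjoint sets $P$ and $Q$ in countably many steps. Any circuit through $e$ avoiding $Q$ will have to meet $T$ infinitely, and any cocircuit through $e$ avoiding $P$ will have to meet $T'$ infinitely. This will contradict (M4).

Let $\Pcal$ consist of the sets almost all of whose elements lie in some finite union of tame circuits, and define $\Qcal$ in the same way using tame cocircuits. Sets in $\Pcal\cup\Qcal$ meet $I$ finitely. By Theorem \ref{nolink}, applied to $M$ and to $M^*$, and Lemma \ref{linked}(2),
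\begin{equation}\label{unlinked}
\text{no set in $\Pcal\cup\Qcal$ is linked to $I$.}
\end{equation}

\begin{dfn}
A {\em position} is a pair $(P,Q)$ of disjoint subsets of $E-e$, with $P\in\Pcal$ and $Q\in\Qcal$, such that the component of $e$ in $M/P\del Q$ is large.
\end{dfn}

For example, $(\emptyset,\emptyset)$ is a position. Everything so far is self-dual. We now break the symmetry by fixing a chain space for $M$.

\begin{lem}\label{lift}
Let $Q^+$ be a set almost all of whose elements lie in some finite union of cocircuits, and let $u$ be a chain whose support meets $Q^+$ finitely. Then some chain with support in $\Pcal$ agrees with $u$ on $Q^+$.
\end{lem}
\begin{proof}
We use induction on $|\supp(u)\cap Q^+|$. An element $x$ of this intersection lies in a circuit included in $\supp(u)$, so $x\notin\cl^*(Q^+\setminus\supp(u))$. By the dual of Corollary \ref{tamecoc}(1), some tame circuit contains $x$ and avoids $Q^+\setminus\supp(u)$. Subtract from $u$ the chain supported on this circuit which agrees with $u$ at $x$, and apply the induction hypothesis.
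\end{proof}

Choose a base $B$ with $o\setminus b\subseteq B$ and $B\cap b=\{e\}$. For $i\in I-e$, let $o_i$ be the fundamental circuit of $i$, and let $c_i$ be a chain with support $o_i$. Note that $e\in o_i$. Put
$$Y=o\cup\bigcup_{i\in I-e}o_i\subseteq B\cup I\,.$$
For $H\subseteq B$, write $M_H=M/(B\setminus H)$, so that $H$ is a base of $M_H$. Call $H$ {\em attached} if $I$ has infinite rank in $M_{H'}$ for every infinite $H'\subseteq H$. A union of two attached sets is attached.

\begin{lem}\label{attached}
Let $H\subseteq B\cap Y$.
\begin{enumerate}
\item If $H$ is attached, then each $S\in\Pcal\cup\Qcal$ has finite rank in $M_H$.
\item If $H$ meets every circuit finitely, then it is attached.
\item If $H$ includes no finite cocircuit of $M|Y$, then it is attached.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose $H'\subseteq H$ such that $H\setminus H'$ is a base of $M_H/S$. Then $S$ is spanning in $M_{H'}$, and has the same rank there as in $M_H$. If this rank is infinite then $H'$ is infinite, so $I$ has infinite rank in $M_{H'}$. By Lemma \ref{linked}(1), this contradicts \eqref{unlinked}.

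For (2) and (3), suppose that $I$ has finite rank $n$ in $M_{H'}$ for some infinite $H'\subseteq H$. In case (2), each element of $I$ is spanned in $M_{H'}$ by finitely many elements of $H'$, so a single finite $F\subseteq H'$ spans $I$ there. Thus $o_i\cap H'\subseteq F$ for all $i$, and so $H'\subseteq F\cup o$. But $H'\cap o$ is finite, a contradiction. In case (3), choose $H''\subseteq H'$ of size $n+1$. Then $I$ is not spanning in $M_{H''}$, so some element of $H''$ is not spanned by $Y\setminus H''$ in $M$. So $H''$ includes a cocircuit of $M|Y$, again a contradiction.
\end{proof}

\begin{coroll}\label{finiteY}
Every tame cocircuit meets $Y$ finitely.
\end{coroll}
\begin{proof}
Let $D$ be a tame cocircuit. The set $H=D\cap B\cap Y$ is attached, so $D$ has finite rank in $M_H$. Thus $H$ is finite, and so is $D\cap I$.
\end{proof}

Next we find $T$. It will lie in a set $X$ which is independent in $M$, although the finite cocircuits of $M|Y$ cannot tell it from a circuit.

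\begin{lem}\label{phantom}
There are a circuit $X$ of $\overline{M|Y}$ with $e\in X\subseteq B$, an infinite set $T\subseteq X-e$ and a function $\xi\in k^E$ with support $X$, such that
\begin{enumerate}
\item $T$ meets every circuit of $M$ finitely;
\item for each $t\in T$, the set of those $i\in I-e$ with $t\in o_i$ is large;
\item on each finite set, $\xi$ agrees with some chain whose support is included in $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X_0$ be the set of those $y$ for which $\{i\in I-e\mid y\in o_i\}$ is large, so that $e\in X_0\subseteq B\cap Y$. A finite cocircuit of $M|Y$ containing $e$ meets every $o_i-e$, and hence meets $X_0-e$. By (M4), there is a circuit $X$ of $\overline{M|Y}$ with $e\in X\subseteq X_0$.

If $D$ is a tame cocircuit of $M$, then $D\cap Y$ is a coscrawl of $\overline{M|Y}$ by Corollary \ref{finiteY}. So no tame cocircuit contains $e$ and avoids $X-e$. But $X$ is independent in $M$, so Lemma \ref{dich} gives an infinite $T\subseteq X-e$ satisfying (1). It satisfies (2) because $T\subseteq X_0$.

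Let $L$ be the space of elements of $k^{(Y)}$ which are orthogonal to all chains of $M|Y$. By (M1) and Lemma \ref{paint}, $L$ is a chain space for the dual of $\overline{M|Y}$. Applying Lemma \ref{paint} to this chain space and the cocircuit $X$, we get a function $\xi$ with support $X$ which is orthogonal to $L$. Now (3) follows by finite-dimensional linear algebra.
\end{proof}

Fix such $X$, $T$ and $\xi$. Extend $X-e$ to a base of $\overline{M|Y}$, and let $Y_0$ be the complement of this base in $Y$. Then $Y_0\cap X=\{e\}$, and $Y_0$ includes no finite cocircuit of $M|Y$. Each $t\in T$ has a fundamental cocircuit $D_t\subseteq Y_0+t$, which is a finite cocircuit of $M|Y$. By Lemma \ref{attached}, both $T$ and
$$H_0=T\cup(Y_0\cap B)$$
are attached.

\begin{lem}\label{connect}
Let $P\in\Pcal$, and let $Q^+\subseteq E\setminus P$ meet $Y$ finitely. Then $M/P\del Q^+$ has a large component, and this component contains almost all of $T$.
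\end{lem}
\begin{proof}
The set $P$ has finite rank in $M_T$, and all fundamental circuits with respect to the base $T$ of $M_T$ are finite. So $P$ is spanned in $M_T$ by a finite subset of $T$. Hence for almost all $t\in T$, the fundamental cocircuit $b_t$ of $t$ with respect to $B$ avoids $P$.

As $Q^+\cap Y$ is finite, there is a finite $J\subseteq I-e$ such that every $c_i$ agrees on $Q^+$ with a linear combination of the $c_j$ with $j\in J$. Almost all $t\in T$ lie in no $o_j$ with $j\in J$. Consider such a $t$ for which $b_t$ avoids $P$, and any $i$ with $t\in o_i$. Then $b_t$ contains $i$ and avoids $J$. Subtracting a suitable combination of the $c_j$ from $c_i$, we get a chain whose support avoids $Q^+$ and meets $b_t$ in exactly $\{t,i\}$. By (M3) and (M5), $t$ and $i$ lie in one component of $M/P\del Q^+$. So the component of $t$ is large, by Lemma \ref{phantom}(2). There is at most one large component.
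\end{proof}

We now show that, from any position, we can put an element of $T$ in series with $e$ without cutting $e$ off from $I$. At first we do this with a cocircuit which need not be tame.

\begin{lem}\label{series}
Let $(P,Q)$ be a position and let $F$ be a finite set. Then there are $t\in T\setminus(F\cup Q)$ and a cocircuit $D$, containing $e$ and $t$, avoiding $P$ and meeting $Y$ finitely, such that for $Q^+=(Q\cup D)-e-t$ the component of $e$ in $M/P\del Q^+$ is large.
\end{lem}
\begin{proof}
By Corollary \ref{finiteY}, $Q\cap Y$ is finite. By Lemma \ref{connect}, almost all of $T$ lies in a large component of the restriction of $M/P\del Q$ to $Y\setminus(P\cup Q)$. Pick $t_0\in T$ in this component. As $(P,Q)$ is a position, some cocircuit $D_0$ of $M/P\del Q$ contains $e$ and $t_0$. By the dual of Corollary \ref{tamecoc}(2), there is a tame circuit $C_0$ with $C_0\cap(D_0\cup Q)=\{e,t_0\}$.

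By Lemmas \ref{phantom}(3) and \ref{lift}, some chain $u$ with support in $\Pcal$ agrees with $\xi$ on $Q$. Put
$$S=P\cup C_0\cup\supp(u)\,,\qquad \Omega=Y\cup S\,,\qquad N=(M|\Omega)/P\del(Q\cap\Omega)\,.$$
Note that $S\in\Pcal$ and $e\in S$. Let $w=\supp(\xi-u)\setminus P$. This is a subset of both $E(N)$ and $X\cup S$, and it contains almost all of $T$, since $S\cap T$ is finite.

\begin{sublem}\label{s1}
The component of $e$ in $\overline N$ contains almost all of $T$.
\end{sublem}
\begin{proof}
The scrawl $C_0\setminus P$ and the coscrawl $D_0\cap\Omega$ of $N$ meet in $\{e,t_0\}$. So by the choice of $t_0$, the component of $e$ in $N$ contains almost all of $T$. Now let $x,y$ be distinct elements of a circuit $C$ of $N$. By Corollary \ref{tamecoc}(2), some tame cocircuit of $M$ meets $C\cup P$ in $\{x,y\}$. It meets $\Omega$ finitely, so its intersection with $E(N)$ is a finite coscrawl of $N$. This includes a finite cocircuit through $x$, which must contain $y$. So $x$ and $y$ lie in one component of $\overline N$.
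\end{proof}

\begin{sublem}\label{s2}
The set $w$ is a scrawl of $\overline N$, and $T\cap w$ has finite corank in $\overline N|w$.
\end{sublem}
\begin{proof}
Let $D'$ be a finite cocircuit of $N$. By Lemma \ref{phantom}(3), $\xi-u$ agrees on $D'\cup Q$ with a chain whose support is included in $\Omega$. This chain vanishes on $Q$, so its support does not meet $D'$ just once. Hence neither does $w$, and so $w$ is a scrawl of $\overline N$.

By Lemma \ref{attached}(1), $S$ has finite rank $n$ in $M_{H_0}$. Let $T_1\subseteq T\cap w$ have size $n+1$. It suffices to show that $T_1$ includes a nonempty coscrawl of $\overline N|w$. Put
$$W=\bigcup_{t\in T_1}D_t\subseteq Y_0\cup T_1\,,\qquad Z=(B\cup Y)\setminus W\,.$$
Since $B\setminus H_0\subseteq Z$, the rank of $S$ in $M/Z$ is at most $n$. The elements of $B\setminus Y$ are coloops of $M|(B\cup Y)$, so each $D_t$ with $t\in T_1$ is a cocircuit of this restriction, and it avoids $Z\cup(T_1-t)$. Thus $T_1$ is independent in $M/Z$.

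It follows that some $t\in T_1$ is not spanned by $S\cup Z$. So there is a cocircuit $D'$ of $M|\Omega$ with $t\in D'\subseteq W\setminus S$. Now $D'\setminus Q$ is a finite coscrawl of $N$. Its intersection with $w$ contains $t$, and is included in $(W\cap X)\setminus S\subseteq T_1$.
\end{proof}

Apply Lemma \ref{ultra} to $\overline N$, with a nonprincipal ultrafilter containing $T\cap w$. We get a circuit $\overline C$ of $\overline N$ containing $e$ and infinitely many elements of $T$. Choose $t\in(\overline C\cap T)\setminus F$, and a finite cocircuit $D_1$ of $N$ with $D_1\cap\overline C=\{e,t\}$. Let $D$ be a cocircuit of $M$ avoiding $P$ with $D\cap E(N)=D_1$. Then $D\cap Y\subseteq D_1\cup(Q\cap Y)$ is finite.

It remains to check that the component of $e$ in $M/P\del Q^+$ is large. This matroid has $N'=N\del(D_1-e-t)$ as a restriction. For any $t_1\in\overline C\cap T$, some finite cocircuit of $N$ meets $\overline C$ in $\{e,t_1\}$, and this includes a cocircuit $D'$ of $N'$ containing $e$. By adding elements of $D_1-e-t$ we can extend $D'$ to a finite cocircuit of $N$. The latter cannot meet $\overline C$ only in $e$, so $t_1\in D'$. Thus the component of $e$ in $M/P\del Q^+$ contains infinitely many elements of $T$, and it is large by Lemma \ref{connect}.
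\end{proof}

\begin{prop}\label{move}
Let $(P,Q)$ be a position and let $F$ be a finite set. Then there are $t\in T\setminus F$ and a position $(P,Q')$ with $Q\subseteq Q'$, such that every circuit which contains $e$ and avoids $Q'$ contains $t$.
\end{prop}
\begin{proof}
Take $t$, $D$ and $Q^+$ as in Lemma \ref{series}, and put $N^+=M/P\del Q^+$. Let $v$ be a chain with support $o$. Since $o\subseteq Y$, Lemma \ref{lift} gives a chain $v'$ with support in $\Pcal$ which agrees with $v$ on $Q^+$. Then $w=\supp(v-v')\setminus P$ is a scrawl of $N^+$ containing almost all of $I$.

Let $S=(P\cup\supp(v'))+e\in\Pcal$. In $M|(o\cup S)$ the complement of $S$ is independent, so $S$ is spanning in the dual. By \eqref{unlinked} and the dual of Lemma \ref{linked}(1), $I$ has finite corank in $M|(o\cup S)$. Hence $I\cap w$ has finite corank in the minor $N^+|w$ of this matroid. By Lemma \ref{ultra}, $N^+$ has a large circuit $C$ containing $e$. As $D\setminus Q^+=\{e,t\}$ is a coscrawl of $N^+$, we also have $t\in C$.

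By Corollary \ref{tamecoc}(2), there is a tame cocircuit $D'$ with $D'\cap(C\cup P)=\{e,t\}$. Put $Q'=(Q\cup D')-e-t$. Then $C$ is a large circuit of $M/P\del Q'$ containing $e$, so $(P,Q')$ is a position. A circuit which contains $e$ and avoids $Q'$ must meet $D'$ again, and can do so only in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Our standing assumptions and the definition of a position are self-dual. So there is also an infinite set $T'$, meeting every cocircuit finitely, for which the dual of Proposition \ref{move} holds.

Starting from $(\emptyset,\emptyset)$, apply Proposition \ref{move} and its dual alternately, each time taking $F$ to be the set of elements chosen so far. Let $P$ and $Q$ be the unions of the first and of the second entries of the resulting positions. They are disjoint subsets of $E-e$. A circuit containing $e$ and avoiding $Q$ would contain infinitely many elements of $T$, so there is no such circuit. In particular $e\notin\cl(P)$. By (M4), some cocircuit contains $e$ and avoids $P$. This cocircuit contains infinitely many elements of $T'$, which is the desired contradiction.
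\end{proof}

\section{Tameness and minors}\label{minorsec}

We now turn to minors. The following observation will be used both for the positive result and for the counterexample.

\begin{lem}\label{spanning}
Let $M$ be a thin sums matroid with a spanning circuit $o$, and let $e\in o$. If all fundamental cocircuits with respect to the base $o-e$ are finite, then all cocircuits of $M$ are finite.
\end{lem}
\begin{proof}
Let $M=M_{ts}(f)$, and let $s$ be the support of a row of $f$. Then $s$ is a coscrawl meeting $o$ finitely. The fundamental circuit of any $x\in s\setminus(o-e)$ meets $s$ in some $y\in o-e$, and then $x$ lies in the fundamental cocircuit of $y$. So $s$ is finite, and (T2) applies.
\end{proof}

This gives the first half of Theorem \ref{minors}, in a slightly stronger form.

\begin{prop}\label{finitefield}
Every wild matroid has a minor which is not a thin sums matroid over any finite field.
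\end{prop}
\begin{proof}
Let a circuit $o$ and a cocircuit $b$ of $M$ have infinite intersection $I$. Extend $o\setminus b$ to a maximal independent subset $B_0$ of $E\setminus b$. Then $I$ is a cocircuit of $M'=M|(B_0\cup I)$. Obtain $N$ from $M'$ by contracting $o\setminus b$ and a base of $M'/o$. In $N$ the set $I$ is a spanning circuit and a cocircuit, and its complement is independent.

Suppose that $N$ is a thin sums matroid over a finite field, and fix $e\in I$. For $y\in I-e$, the only cocircuit meeting $I$ in $\{e,y\}$ is the fundamental cocircuit of $y$ with respect to $I-e$. By Corollary \ref{tamecoc}(2), this cocircuit is tame. If it were infinite then it would have infinite rank, so it would be linked to $I$ by Lemma \ref{linked}(1), contrary to Theorem \ref{nolink}. So by Lemma \ref{spanning} the cocircuit $I$ is finite, a contradiction.
\end{proof}

Both of our examples come from adding one infinite dependence to a representable matroid. Let $O$ and $R$ be disjoint countably infinite sets, and let $E=O\cup R$. Let $E\xrightarrow{\phi}k^{(O)}$ send each $p\in O$ to the unit vector at $p$. For $r\in R$, let $c_r\in k^E$ agree with $\phi(r)$ on $O$, take the value $-1$ at $r$, and vanish on $R-r$. The $c_r$ span the space $V_0$ of linear dependences of $\phi$. Let $V$ be the span of $V_0$ and the characteristic function $c_O$ of $O$. Each element of $V\setminus V_0$ is nonzero on almost all of $O$.

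\begin{lem}\label{construct}
Suppose that each $\delta\in k^{(O)}$ with $\sum_p\delta(p)\neq0$ is orthogonal to $\phi(r)$ for only finitely many $r\in R$. Then $V$ is a chain space for a matroid in which $O$ is a spanning circuit. Any set missing infinitely many elements of $O$ has the same closure in this matroid as in $M(\phi)$.
\end{lem}
\begin{proof}
Let $\cl(X)$ consist of $X$ and those $x$ which have a {\em witness}: an element of $V$ whose support contains $x$ and is included in $X+x$. This operator is extensive and monotone, and has the exchange property. Its independent sets are those which include the support of no nonzero element of $V$. By the closure axioms of \cite{axioms}, it defines a matroid provided that it is idempotent and that, whenever $I\subseteq X$ is independent, there is a maximal independent set between $I$ and $X$. The remaining assertions are then immediate.

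Suppose that $x\in\cl(\cl(X))\setminus\cl(X)$, with witness $c$. If $\supp(c)\setminus X$ is finite, we can subtract finitely many witnesses for elements of $\cl(X)\setminus X$ to show that $x\in\cl(X)$, a contradiction. Otherwise $O\setminus X$ is infinite and $F=O\setminus\cl(X)$ is finite. The infinitely many elements of $(O\cap\cl(X))\setminus X$ then all have witnesses in $V_0$, so $X\cap R$ is infinite. By our hypothesis, the restrictions to $F$ of the $\phi(r)$ with $r\in X\cap R$ have the constant function 1 in their span. So some element of $V\setminus V_0$ has support included in $\cl(X)$. Subtracting a multiple of it from $c$ gives a witness in $V_0$, and we are back in the first case.

Now let $I\subseteq X$ be independent, and extend $I$ to a base $J$ of $M(\phi)|X$. If $J$ is independent, it is the maximal set we need. If not, the elements of $V$ with support included in $J$ form a 1-dimensional space. Choose $y\in J\setminus I$ in the support of a generator. Then $J-y$ is independent. Either it is maximal in $X$, or some larger subset $J-y+z$ of $X$ is independent. In the latter case $J-y+z$ is a base of $M(\phi)|X$, and so is maximal.
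\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\Gamma$ be the graph with vertex set $\Zbb$ and edge set $O\cup R$, where
$$O=\{\{n,n+1\}\mid n\in\Zbb\}\,,\qquad R=\{\{-n,n\}\mid n\geq1\}\cup\{\{-n,n+2\}\mid n\geq0\}\,.$$
Direct each edge towards its larger end. Over any field $k$, let $\phi(r)$ be the characteristic function of the subpath of $O$ joining the ends of $r$. Each edge of $O$ lies on almost all of these paths, so Lemma \ref{construct} gives a matroid $M_1$. Its chains are the circulations of $\Gamma$ which vanish on almost all of $R$. The support of a circulation has no vertex of degree 1. So the circuits of $M_1$ are the finite cycles and the double rays with only finitely many edges in $R$, whatever the field. (The graph $\Gamma$ is the 2-sum of a ray of copies of $K_4$, and $M_1$ is one of the matroids associated to this graph in \cite{BCP}.)

The set $R$ consists of the two disjoint rays
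$$0,\,2,\,-2,\,4,\,-4,\,\dots\qquad\text{and}\qquad 1,\,-1,\,3,\,-3,\,\dots\,,$$
and every $p\in O$ joins one to the other. So $R+p$ is a base for every $p\in O$. Thus the infinite circuit $O$ is also a cocircuit, and $M_1$ is wild.

Fix $e\in O$. The fundamental cocircuit of $p\in O-e$ with respect to $O-e$ consists of $e$, $p$ and those $r$ whose path contains exactly one of $e$ and $p$. This set is finite. By Lemma \ref{spanning}, $M_1$ is not a thin sums matroid over any field.

Now subdivide each edge in $R$ once, to get a directed graph $\Gamma'$. Let $M_2$ be the corresponding series extension of $M_1$, that is, the dual of the matroid obtained from $M_1^*$ by doubling each element of $R$ in parallel. Its circuits are the finite cycles of $\Gamma'$ and the double rays through only finitely many subdividing vertices. It has $M_1$ as a contraction, and $O$ is still a circuit and a cocircuit, so it is wild.

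To represent $M_2$ over a field $k$, take the rows of the signed incidence matrix of $\Gamma'$, together with one more row: the pointwise sum of the rows of all the subdividing vertices. The new row is nonzero on exactly the edges outside $O$. So a thin dependence is a circulation which vanishes on almost all edges outside $O$. Conversely, any such circulation is orthogonal to the new row, since it is orthogonal to the row of each subdividing vertex. Hence $M_2$ is a thin sums matroid over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minors}]
For finite $k$ this is Proposition \ref{finitefield}. If $k$ is infinite, choose distinct nonzero $a_1,a_2,\dots\in k$. Let $O=\{p_0,p_1,\dots\}$ and $R=\{r_1,r_2,\dots\}$, and let $\phi(r_n)(p_i)$ be $a_n^i$ for $i\leq n$ and 0 otherwise. A nonzero polynomial has only finitely many roots, so
\begin{equation}\label{generic}
\text{each nonzero $\delta\in k^{(O)}$ is orthogonal to only finitely many $\phi(r)$.}
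\end{equation}
Let $M_3$ be the matroid given by Lemma \ref{construct}. The set $R+p_0$ is a base of both $M(\phi)$ and $M_3$. The fundamental cocircuit of $p_0$ is the support of a nonzero element of $k^O$ orthogonal to every $\phi(r)$. By \eqref{generic} it is an infinite subset of the circuit $O$, so $M_3$ is wild.

Since restrictions cause no difficulty, it remains to show that each contraction $M_3/P$ is a thin sums matroid over $k$.

Suppose first that $P\cap R$ is infinite. By \eqref{generic}, each closed set of $M(\phi)$ which includes $P$ is either equal to $E$ or misses infinitely many elements of $O$. So it is closed in $M_3$. As closures in $M_3$ include those in $M(\phi)$, it follows that $M_3/P=M(\phi)/P$, and (T3) applies.

Suppose next that $O\setminus P$ is finite. Then all chains of $M_3/P$ have finite support. So $M_3/P$ is represented in the quotient of $k^{(E\setminus P)}$ by its chain space, and (T3) applies again.

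Finally, suppose that $P\cap R$ is finite and $O\setminus P$ is infinite. Let $A$ be the set of those $\delta\in k^{(O)}$ which are orthogonal to $c_O$ and to $\phi(x)$ for all $x\in P$. Define $E\setminus P\xrightarrow{f}k^A$ by
$$f(x)(\delta)=\sum_{p\in O}\delta(p)\,\phi(x)(p)\,.$$
The restrictions of $c_O$ and of all the $c_r$ to $E\setminus P$ are thin dependences of $f$, and so every chain of $M_3/P$ is one. Conversely, let $c$ be a thin dependence. Since $A$ has a nonzero element, \eqref{generic} shows that $c$ vanishes on almost all of $R\setminus P$. By subtracting a chain, we may assume that it vanishes on all of $R\setminus P$. Then $c$ is orthogonal to every element of $k^{(O\setminus P)}$ which is orthogonal to $c_O$ and to the finitely many $c_r$ with $r\in P\cap R$. So $c$ is a linear combination of the restrictions of these finitely many functions, and is a chain. Thus $M_3/P=M_{ts}(f)$.
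\end{proof}

\section{Overview of the closure properties}\label{summary}

We can now say exactly how far Theorem \ref{AB} extends. Let $k$ be any field.

\begin{itemize}
\item The class of all thin sums matroids over $k$ is closed neither under duality nor under contraction. The matroid $M_2$ witnesses both failures, by Theorems \ref{main} and \ref{example}.
\item Its largest subclass closed under duality is the class of tame thin sums matroids over $k$, by Theorems \ref{AB} and \ref{main}. In particular, any class of thin sums matroids which is closed under duality consists of tame matroids, even if the field is allowed to vary.
\item Its largest subclass closed under taking minors is the class of tame thin sums matroids over $k$ iff $k$ is finite, by Theorems \ref{AB} and \ref{minors}.
\end{itemize}

For infinite $k$ this last subclass contains wild matroids such as $M_3$, and we have not described it further.

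\begin{thebibliography}{9}

\bibitem{AB}
H.~Afzali and N.~Bowler.
\newblock Thin sums matroids and duality.
\newblock {\em Adv. Math.}, 271:1--29, 2015. arXiv:1204.6294.

\bibitem{wild}
N.~Bowler and J.~Carmesin.
\newblock Matroids with an infinite circuit-cocircuit intersection.
\newblock {\em J. Combin. Theory Ser. B}, 107:78--91, 2014. arXiv:1202.3406.

\bibitem{excl}
N.~Bowler and J.~Carmesin.
\newblock An excluded minors method for infinite matroids.
\newblock {\em J. Combin. Theory Ser. B}, 128:104--113, 2018. arXiv:1212.3939.

\bibitem{BCP}
N.~Bowler, J.~Carmesin, and L.~Postle.
\newblock Reconstruction of infinite matroids from their 3-connected minors.
\newblock arXiv:1606.04235, 2016.

\bibitem{BD}
H.~Bruhn and R.~Diestel.
\newblock Infinite matroids in graphs.
\newblock {\em Discrete Math.}, 311:1461--1471, 2011. arXiv:1011.4749.

\bibitem{axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh, and P.~Wollan.
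\newblock Axioms for infinite matroids.
\newblock {\em Adv. Math.}, 239:18--46, 2013. arXiv:1003.3919.

\bibitem{BW}
H.~Bruhn and P.~Wollan.
\newblock Finite connectivity in infinite matroids.
\newblock {\em European J. Combin.}, 33:1900--1912, 2012. arXiv:1101.5621.

\bibitem{Higgs}
D.A. Higgs.
\newblock Infinite graphs and matroids.
\newblock In {\em Recent Progress in Combinatorics}, Academic Press, 1969, pp.~245--253.

\end{thebibliography}

\end{document}
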